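# Optimal exponential inequalities for V-statistics of geometrically mixing sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Han and Witten proved an exponential inequality for V-statistics of geometrically α-mixing sequences. It loses a factor $\log^2 n$, and its scale is the $L^1$ norm of the Fourier transform of the kernel. We replace $\log^2 n$ by $\log n$, and we replace the Fourier norm by the supremum norm, up to a logarithm of their ratio. The inequality then extends to integrable Hölder kernels of any exponent and, under β-mixing, to all bounded kernels. For sums, we improve the Bernstein inequality of Merlevède, Peligrad and Rio from $\log^2 n$ to $\log n$. The remaining logarithm is necessary: we construct a stationary, geometrically β-mixing sequence of fair signs in which a run of $n$ plus signs has probability at least $\exp(-Cn/\log n)$.

## 1. Introduction

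Let $(X_i)$ take values in a measurable space $\mathcal X$. For $g\ge1$, let $\alpha(g)$ be the supremum of $|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|$ over all $j$, all $E\in\sigma(X_i:i\le j)$ and all $E'\in\sigma(X_i:i\ge j+g)$. Let $\beta(g)$ be the supremum over $j$ of the total variation distance between the joint law of $(X_i)_{i\le j}$ and $(X_i)_{i\ge j+g}$ and the product of their laws. Then $\alpha\le\beta$.

The sequence is *geometrically α-mixing* if $\alpha(g)\le\gamma_1e^{-\gamma_2g}$ for all $g\geq 1$, and likewise for β. Unless stated otherwise, $C,c>0$ depend only on $\gamma_1,\gamma_2$ and the order $m$.

For a stationary sequence with marginal $P$ and a kernel $f$ on $\mathcal X^m$, put $V_k(f)=\sum_{\mathbf i\in[k]^m}f(X_{i_1},\dots,X_{i_m})$. The Hoeffding projections of $f$ are
$$f_p(x_1,\dots,x_p)=\int f\,d\big[(\delta_{x_1}-P)\otimes\dots\otimes(\delta_{x_p}-P)\otimes P^{\otimes(m-p)}\big],\qquad 1\le p\le m.$$

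### 1.1 Previous results

Shen, Han and Witten [1, 2] treated geometrically α-mixing sequences in $\mathbb R^d$. Let $f\in L^1(\mathbb R^{md})$ be symmetric and continuous, with $\int|\hat f(u)|\,|u|\,du<\infty$, and put $F=\|\hat f\|_1$. The main theorem of the published version [2] is
$$\mathbb P\Big(n^{-p}\max_{k\le n}|V_k(f_p)|\ge x\Big)\le 6\exp\Big(-\frac{c\,n\,x^{2/p}}{F^{2/p}+(Fx)^{1/p}\log^2n}\Big).\tag{1}$$
Proposition 1 of [1] is a variance-sensitive version, with the same $\log^2n$.

These bounds rest on the work of Merlevède, Peligrad and Rio [3]. Let $Y_i$ be centered and geometrically α-mixing, with $|Y_i|\le B$. Put $S_k=Y_1+\dots+Y_k$ and
$$v^2=\sup_i\Big(\operatorname{Var}Y_i+2\sum_{j>i}|\operatorname{Cov}(Y_i,Y_j)|\Big).$$
They proved $\mathbb P(|S_n|\ge x)\le\exp(-cx^2/\mathcal D)$, where $\mathcal D$ is any of
$$nv^2+B^2+Bx\log^2n,\qquad nB^2+Bx\log n\log\log n,\qquad nB^2\log n+Bx.\tag{2}$$

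To our knowledge, (1) and (2) are the best bounds known in this generality. More is known under other assumptions.

- For sums over geometrically ergodic Markov chains, Adamczak [4] obtained the factor $\log n$. He also showed that a logarithm is needed when the variance is small.
- Borisov and Volodko [5] treated φ-mixing sequences and kernels with an absolutely summable expansion.
- Duchemin, De Castro and Lacour [6] treated bounded index-dependent kernels of order two, for uniformly ergodic chains with a dominated transition kernel. Their supremum-norm bound is $C(nu+u^2)\log n$, with failure probability $Ce^{-u}\log n$. They also give variance-sensitive bounds for these chains.
- Giraudo [7] proved second-moment maximal inequalities for bounded kernels under β-mixing.

### 1.2 New results

Our main theorem needs neither stationarity nor symmetry. Let $P_i$ be the law of $X_i$. An *array* is a family $f=(f_{\mathbf i})_{\mathbf i\in[n]^m}$ of bounded measurable functions on $\mathcal X^m$. It is *canonical* if $\int f_{\mathbf i}(x)\,P_{i_r}(dx_r)=0$ identically, for every $\mathbf i$ and $r$. Put
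$$V_k(f)=\sum_{\mathbf i\in[k]^m}f_{\mathbf i}(X_{i_1},\dots,X_{i_m}).$$
This includes U-statistics and weighted statistics. An *expansion of mass $F$* is a representation
$$f_{\mathbf i}(x)=\int c_{\mathbf i}(\omega)\prod_{r=1}^m e_{r,i_r}(\omega,x_r)\,\rho(d\omega),\tag{3}$$
where $\rho$ is a positive measure of total mass at most $F$, and $c_{\mathbf i}$ and $e_{r,i}$ are measurable with values in $[-1,1]$. For a single kernel, these functions do not depend on the time indices.

**Theorem 1.** Let $f$ be a canonical array with $|f_{\mathbf i}|\le1$. Assume one of the following.

- **(β)** The sequence is geometrically β-mixing. Put $\Lambda=1$.
- **(α)** The sequence is geometrically α-mixing, and $f$ has an expansion of mass $F\ge1$. Put $\Lambda=1+\log F$.

Then for all $n\ge1$ and $q\ge1$,
$$\Big\|\max_{k\le n}|V_k(f)|\Big\|_q\le C\Big(\sqrt{n(q+\Lambda)}+q\Lambda\log(en)\Big)^m.$$

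**Corollary 2.** Let $(X_i)$ be stationary and let $f$ be a nonzero bounded kernel. For $1\le p\le m$, $q\ge1$ and $x>0$,
$$\Big\|\max_{k\le n}|V_k(f_p)|\Big\|_q\le CN\big(\sqrt{nq}+q\log(en)\big)^p,\tag{4}$$
$$\mathbb P\Big(n^{-p}\max_{k\le n}|V_k(f_p)|\ge x\Big)\le3\exp\Big(-\frac{c\,n\,x^{2/p}}{N^{2/p}+(Nx)^{1/p}\log(en)}\Big)\tag{5}$$
in each of the following cases.

**(a)** The sequence is geometrically β-mixing, and $N=\|f\|_\infty$.

**(b)** The sequence is geometrically α-mixing, $f$ has an expansion of mass $F$, and $N=\|f\|_\infty\big(1+\log(F/\|f\|_\infty)\big)^m$.

**(c)** The sequence is geometrically α-mixing, and $f(x)=f_0(\psi_1(x_1)+\dots+\psi_m(x_m))$. Here $\psi_r:\mathcal X\to\mathbb R^D$ are measurable, $f_0\in L^1(\mathbb R^D)$, $|f_0|\le M$, and $|f_0(y)-f_0(z)|\le\Gamma|y-z|^s$ for some $s\in(0,1]$. In this case
$$N=M\Big(1+\log_+\big(\|f_0\|_1\Gamma^{D/s}M^{-1-D/s}\big)\Big)^m,$$
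and the constants also depend on $D$ and $s$.

The kernels in (1) have expansions of mass $2^{m-1}\|\hat f\|_1$, and $N\le CF$ in (b). So (5) improves (1) in both the logarithm and the scale. Case (c) covers all bounded integrable Hölder kernels on $\mathbb R^{md}$, as well as shift-invariant kernels $f_0(x-y)$. It needs neither an integrable Fourier transform nor any moment of the data.

**Theorem 3 (Bernstein inequality).** For $Y_i$, $B$ and $v$ as in (2), and all $u\ge1$,
$$\mathbb P\Big(\max_{k\le n}|S_k|>C\big(v\sqrt{nu}+Bu\log(en)\big)\Big)\le e^{-u}.$$
Consequently, $\mathbb P(\max_{k\le n}|S_k|\ge x)\le3\exp\big(-cx^2/(nv^2+Bx\log(en))\big)$ for all $x>0$.

This gives Proposition 1 of [1] with $\log n$ in place of $\log^2n$.

**Corollary 4.** Let $(X_i)$ be stationary and geometrically α-mixing. Let $f=\sum f_{j_1\dots j_m}\,e_{j_1}\otimes\dots\otimes e_{j_m}$ be a finite sum with $\sum|f_{j_1\dots j_m}|\le F$, $|e_j|\le B$ and $\|e_j(X_1)\|_a\le\mu_a$. Then for $\delta>0$ and $q\ge1$,
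$$\Big\|\max_{k\le n}|V_k(f_p)|\Big\|_q\le C_\delta\,F\mu_1^{m-p}\big(\mu_{2+\delta}\sqrt{nq}+Bq\log(en)\big)^p.$$

**Theorem 5 (optimality).** For any $\gamma_1,\gamma_2>0$ there is a stationary, 4-wise independent sequence $(X_i)_{i\in\mathbb Z}$ of fair signs, with $\beta(g)\le\gamma_1e^{-\gamma_2g}$, such that for all $n\geq 1$ and $q\ge1$,
$$\mathbb P(X_1=\dots=X_n=1)\ge e^{-Cn/\log(en)},\tag{6}$$
$$\|X_1+\dots+X_n\|_q\ge c\min\big\{n,\ \sqrt{nq}+q\log(en)\big\}.\tag{7}$$

Take $f(x)=x_1\cdots x_m$, which agrees on $\{\pm1\}^m$ with a symmetric Schwartz kernel. Then $V_n(f)=(X_1+\dots+X_n)^m$. By (7), Theorem 1 with $\Lambda=1$, capped at the trivial bound $n^m$, is sharp up to constants for every $m$, $n$ and $q$. By (6), the factor $\log(en)$ in (5) and in Theorem 3 cannot be replaced by $o(\log n)$, even when $v=B$. In particular, geometric β-mixing does not imply an exponential rate in the law of large numbers for bounded variables.

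Proposition 9 shows that the term $\sqrt{n\Lambda}$ in Theorem 1 is also necessary. We do not claim that the factor $\Lambda$ in the other term is optimal.

Finally, [1] obtained Cramér-type moderate deviations in the range $O(\sqrt{\log n})$. For the kernels of Corollary 2 we obtain the classical range for independent sums.

**Corollary 6.** Fix a sequence and a symmetric kernel as in Corollary 2. Put $\theta=\int f\,dP^{\otimes m}$, and assume $\sigma^2=\sum_{k\in\mathbb Z}\operatorname{Cov}(f_1(X_0),f_1(X_k))>0$. If $x_n=o(n^{1/6})$, then uniformly for $0\le x\le x_n$,
$$\frac{\mathbb P\big(\sqrt n\,(n^{-m}V_n(f)-\theta)\ge m\sigma x\big)}{1-\Phi(x)}\to1.$$

**Sources of the ideas.** Cantor-like index sets come from [3]. Instead of treating the removed indices recursively, we average over random shifts of one such set, in the spirit of Hoeffding's averaging argument and Janson's fractional covers [8]. We then compare moments of the whole statistic with those for independent blocks. The inclusion–exclusion construction for Theorem 5 was suggested by Shearer's extremal measure for the local lemma [9].

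## 2. Standard tools

**(T1) Covariance inequalities** [10, §1.2]. If $Y$ and $Z$ are measurable with respect to a past and a future at distance $g$, then
$$|\operatorname{Cov}(Y,Z)|\le4\alpha(g)\|Y\|_\infty\|Z\|_\infty,\qquad|\operatorname{Cov}(Y,Z)|\le8\alpha(g)^{1-2/r}\|Y\|_r\|Z\|_r\quad(r>2).$$

Let $(d_b)$ be martingale differences, and let $\mathbb E_{b-1}$ denote expectation given the past.

**(T2) Rosenthal's inequality** (Pinelis [11, Theorem 4.1]). For $q\ge2$, with $C$ absolute,
$$\Big\|\sum_bd_b\Big\|_q\le C\sqrt q\,\Big\|\sum_b\mathbb E_{b-1}d_b^2\Big\|_{q/2}^{1/2}+Cq\,\Big\|\max_b|d_b|\Big\|_q.$$

**(T3) Freedman's inequality** [12]. If $|d_b|\le z$, then
$$\mathbb P\Big(\max_k\Big|\sum_{b\le k}d_b\Big|\ge x,\ \sum_b\mathbb E_{b-1}d_b^2\le y\Big)\le2e^{-x^2/(2y+2zx)}.$$

## 3. Proof of Theorem 1

We may assume $\gamma_1\ge1$. Since $|V_k|\le n^m$, we may also assume $\Lambda\le n$. Put
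$$\nu=n/\Lambda,\qquad\ell=\log(e\nu),\qquad\kappa(g)=\gamma_1e^{-\gamma_2g/\Lambda}.$$
We prove the theorem with $\ell$ in place of $\log(en)$, by induction on $m$. The case $m=0$, a constant in $[-1,1]$, is trivial.

In case (α), for every $k\ge0$,
$$\min\{1,\alpha(g)F^k\}\le\big(\alpha(g)F^k\big)^{1/\Lambda}\le e^k\kappa(g).\tag{8}$$
This is why $F$ enters only through its logarithm.

Let $q\ge4$ be an even integer. For a constant $A\ge1$, chosen below, put
$$L=\lceil16mA\Lambda\ell\rceil,\qquad R=\sqrt{n(q+\Lambda)}+qL.$$

### 3.1 Consequences of the induction hypothesis

For a partition $\mathcal P$ of $[n]$ into intervals, let $\mathbb P_{\mathcal P}$ be the law under which the vectors $X_I=(X_i)_{i\in I}$, $I\in\mathcal P$, are independent and keep their original laws. This law satisfies the same mixing hypothesis. Indeed, at most one interval meets both a given past and a given future, and one can condition on the other intervals.

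For $\emptyset\ne J\subset[m]$, $\mathbf a\in[n]^J$, $T\subset[n]$ and $x\in\mathcal X^J$, define
$$W_{J,\mathbf a,T}(x)=\sum_{\mathbf i:\ \mathbf i_J=\mathbf a,\ \ i_r\in T\ (r\notin J)}f_{\mathbf i}\big(x,(X_{i_r})_{r\notin J}\big),$$
where $x$ occupies the positions in $J$.

**Lemma 7.** There is a constant $C_0\ge1$, independent of $A$, such that under every $\mathbb P_{\mathcal P}$,
$$\sup_x\|W_{J,\mathbf a,T}(x)\|_q\le w_J:=C_0R^{m-|J|}.$$
In case (α), moreover,
$$W_{J,\mathbf a,T}(x)=\int\prod_{r\in J}e_{r,a_r}(\omega,x_r)\,Z(\omega)\,\rho(d\omega),\tag{9}$$
where $Z(\omega)$ is a function of $X_T$ and $\sup_\omega\|Z(\omega)\|_q\le w_J$.

*Proof.* For fixed $x$, $W_{J,\mathbf a,T}(x)$ is the statistic of a canonical array of order $m-|J|$ that is bounded by 1. In case (α) this array has an expansion of mass $F$: absorb the factors involving $x$ into $c_{\mathbf i}$. Since $L\ge\Lambda\ell$, the induction hypothesis gives the first claim.

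Because $f$ is canonical, (3) remains true when each $e_{r,i}$ with $r\notin J$ is replaced by $\bar e_{r,i}=e_{r,i}-\int e_{r,i}\,dP_i$. So (9) holds with
$$Z(\omega)=\sum_{\mathbf i}c_{\mathbf i}(\omega)\prod_{r\notin J}\bar e_{r,i_r}(\omega,X_{i_r}),$$
summed over the same indices as in $W_{J,\mathbf a,T}$. Now $2^{-m}Z(\omega)$ is the statistic of a canonical array of lower order, bounded by 1, with an expansion of mass $1\le F$. Apply the induction hypothesis again. ∎

Fix $A\ge1$ such that
$$\gamma_2A\ge\max\{2emC_0,\ 1+\log(32\gamma_1)\}.\tag{10}$$
Then $L\le C\Lambda\ell$. Since $\ell^2\le C\sqrt\nu$, we have
$$qL\le R,\qquad nq\le R^2,\qquad n\Lambda\le R^2,\qquad nL^2\le C(n\Lambda)^{3/2}\le CR^3.\tag{11}$$

### 3.2 Reduction to independent blocks

**Lemma 8.** We have
$$\|V_n(f)\|_q\le2qLR^{m-1}+4\sup_{\vartheta,\mathcal P}\|V_n(\vartheta f)\|_{L^q(\mathbb P_{\mathcal P})}.$$
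Here $(\vartheta f)_{\mathbf i}=\vartheta_{\mathbf i}f_{\mathbf i}$ with constants $\vartheta_{\mathbf i}\in[0,1]$, and $\mathcal P$ ranges over partitions of $[n]$ into at most $4\nu$ intervals of length at most $L$.

*Proof.* **Step 1: a random Cantor set.** Let $j_*\ge0$ be the least integer with $2^{j_*}L\ge n$. Then $2^{j_*}\le2\nu$ and $j_*+1\le2\ell$. Put $g_j=\lceil A\Lambda(2^j+\ell)\rceil$. Let $U$ be uniform on $\{0,\dots,2^{j_*}L-1\}$, and set
$$\mathcal K_U=\big\{i\in[n]:\ (i-1+U)\bmod(2^jL)\ \ge\ g_j\ \text{ for all }0\le j\le j_*\big\}.$$
For every $i$,
$$\mathbb P(i\notin\mathcal K_U)\le\sum_{j=0}^{j_*}\frac{g_j}{2^jL}\le\frac{2A\Lambda(j_*+1+2\ell)}L\le\frac1{2m}.$$
Hence $G_{\mathbf i}=\mathbb P(\mathbf i\in\mathcal K_U^m)\ge1/2$. The array $f'_{\mathbf i}=f_{\mathbf i}/(2G_{\mathbf i})$ satisfies the hypotheses of the theorem. For $T\subset[n]$, write $V_T=\sum_{\mathbf i\in T^m}f'_{\mathbf i}(X_{i_1},\dots,X_{i_m})$. Then
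$$V_n(f)=2\,\mathbb E_U\,V_{\mathcal K_U}.\tag{12}$$
By Minkowski's inequality, it suffices to bound $\|V_{\mathcal K_U}\|_q$ for fixed $U$.

**Step 2: a tree of intervals.** For $0\le j\le j_*+1$, the *nodes of level $j$* are the possibly empty intervals
$$\{i\in[n]:\ b2^jL\le i-1+U<(b+1)2^jL\},\qquad0\le b<2^{j_*+1-j}.$$
They form a binary tree with root $[n]$ and at most $4\nu$ leaves. Each leaf has length at most $L$. In a node of level $j+1$, the parts of $\mathcal K_U$ in the two children are at distance at least $g_j$.

Let $\Xi$ be the maximum of $\|V_T\|_{L^q(\mathbb P_{\mathcal P})}$ over all $T\subset\mathcal K_U$ and all partitions $\mathcal P$ of the root into nodes. Let $\mathbb P^*$ correspond to the partition into leaves. By (12), it suffices to show that
$$\Xi\le\max\Big\{qLR^{m-1},\ 2\max_T\|V_T\|_{L^q(\mathbb P^*)}\Big\}.\tag{13}$$
We may therefore assume $\Xi\ge qLR^{m-1}$.

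**Step 3: the cost of one split.** Fix $T\subset\mathcal K_U$ and a partition $\mathcal P$ into nodes. Split a node $I\in\mathcal P$ of level $j+1$ into its children. Before and after the split, $X_{I^c}$ has the same law and is independent of $X_I$.

Let $\Delta$ be the difference of the two laws of $X_{T\cap I}$. Its total variation norm is at most 2, and at most $2\beta(g_j)$ in case (β). Write
$$V_T=V_{T\setminus I}+\sum_{J\ne\emptyset}\ \sum_{\mathbf a\in(T\cap I)^J}W_{J,\mathbf a,T\setminus I}(X_{\mathbf a}),$$
where $W$ is formed from $f'$, and expand the $q$-th power.

Consider one product in the expansion. Suppose it has $q-k$ factors $V_{T\setminus I}$ and $k$ other factors, with position sets $J_1,\dots,J_k$. Integrating out $X_{I^c}$ gives a function $\Psi$ of $x_{T\cap I}$. By Hölder's inequality and Lemma 7,
$$\|\Psi\|_\infty\le\pi:=\Xi^{q-k}w_{J_1}\cdots w_{J_k}.$$
In case (β), it follows that $|\int\Psi\,d\Delta|\le2\beta(g_j)\pi$.

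In case (α), (9) expresses $\Psi$ as an integral against $\rho^{\otimes k}$. The integrand is a product of three factors:

- a function of the left child, bounded by 1;
- a function of the right child, bounded by 1;
- the number $\mathbb E\big[V_{T\setminus I}^{q-k}Z_1(\omega_1)\cdots Z_k(\omega_k)\big]$, of modulus at most $\pi$.

By (T1), $|\int\Psi\,d\Delta|\le4\alpha(g_j)F^k\pi$. The trivial bound $2\pi$ also holds. Using (8), we obtain in both cases
$$\Big|\int\Psi\,d\Delta\Big|\le4\kappa(g_j)\,e^k\pi.$$

Put $s=2^{j+1}L\ge|I|$. Summing over all products shows that the split changes $\mathbb EV_T^q$ by at most
$$4\kappa(g_j)\Big(\Xi+e\sum_{J\ne\emptyset}s^{|J|}w_J\Big)^q=4\kappa(g_j)\Big(\Xi+eC_0\big((R+s)^m-R^m\big)\Big)^q.$$
Let $\lambda=eC_0R/(qL)\ge1$. Since $\Xi\ge qLR^{m-1}$, Bernoulli's inequality bounds the last bracket by
$$\Xi\Big(1+\lambda\big((1+s/R)^m-1\big)\Big)\le\Xi\,(1+s/R)^{m\lambda}\le\Xi\exp\big(2emC_0\,2^j/q\big).$$
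By (10), the change is therefore at most
$$4\gamma_1\exp\big(-\gamma_2A(2^j+\ell)+2emC_0\,2^j\big)\,\Xi^q\le4\gamma_1e^{-\gamma_2A\ell}\,\Xi^q\le\frac{\Xi^q}{8\nu}.$$

**Step 4: absorption.** Start from a pair $(T,\mathcal P)$ attaining $\Xi$. At most $4\nu$ splits lead to $\mathbb P^*$. Hence $\Xi^q\le\mathbb E^*V_T^q+\Xi^q/2$, which proves (13). ∎

### 3.3 The bound for independent blocks

Let $H\subset[n]$ have $h$ elements, and suppose that $f_{\mathbf i}=0$ unless $\max_ri_r\in H$. We claim that
$$\|V_n(f)\|_q\le C\Big(\sqrt{h/n}\;R+q\nu^{1/q}L\Big)R^{m-1}.\tag{14}$$

The multipliers $\vartheta$ preserve all the hypotheses. By Lemma 8, we may therefore assume that $[n]$ is split into at most $4\nu$ independent consecutive blocks $I_1,I_2,\dots$ of length at most $L$. Put $h_b=|H\cap I_b|$.

Classify each $\mathbf i$ by the last block it meets and by the set $J$ of positions lying in that block. This gives
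$$V_n(f)=\sum_{J\ne\emptyset}\sum_bD_{b,J},\qquad D_{b,J}=\sum_{\mathbf a\in I_b^J}W_{\mathbf a}(X_{\mathbf a}),\qquad W_{\mathbf a}=W_{J,\mathbf a,I_1\cup\dots\cup I_{b-1}}.$$
Only tuples $\mathbf a$ with an entry in $H$ contribute. The random function $W_{\mathbf a}$ is independent of $X_{I_b}$, so Lemma 7 gives
$$\|D_{b,J}\|_q\le Ch_bL^{|J|-1}R^{m-|J|}.\tag{15}$$
Fix $J$ and write $D_b=D_{b,J}$. In (T2) we use $\|\max_b|d_b|\|_q\le(4\nu)^{1/q}\max_b\|d_b\|_q$.

**Case $|J|\ge3$.** By (15) and (11), $\sum_b\|D_b\|_q\le ChL^2R^{m-3}\le C(h/n)R^m$.

**Case $|J|=1$.** Since $f$ is canonical, the $D_b$ are martingale differences. Put $y_i=(\int W_i^4\,dP_i)^{1/4}$. Apply (T1) with $r=4$, conditionally on the earlier blocks. This gives
$$\mathbb E_{b-1}D_b^2\le C\sum_{i\in H\cap I_b}y_i^2.$$
Since $q\ge4$, Jensen's inequality and Lemma 7 give $\|y_i\|_q\le CR^{m-1}$. By (T2) and (15),
$$\Big\|\sum_bD_b\Big\|_q\le C\big(\sqrt{qh}+q\nu^{1/q}L\big)R^{m-1}.$$
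This is of the form (14), because $\sqrt{qh}\le\sqrt{h/n}\,R$.

**Case $|J|=2$.** We have $\sum_bh_b^2\le hL$. By (T2) and (15),
$$\Big\|\sum_b(D_b-\mathbb E_{b-1}D_b)\Big\|_q\le C\big(\sqrt{qhL^3}+q\nu^{1/q}L^2\big)R^{m-2}.$$
This is of the form (14), because $L\le R$ and $qhL^3=(h/n)(qL)(nL^2)\le C(h/n)R^4$.

It remains to bound the conditional means. For $i,i'\in I_b$, let $\Delta_{ii'}$ be the law of $(X_i,X_{i'})$ minus $P_i\otimes P_{i'}$. Since $f$ is canonical,
$$\mathbb E_{b-1}W_{ii'}(X_i,X_{i'})=\int W_{ii'}\,d\Delta_{ii'}.$$
By Minkowski's inequality, the $L^q$ norm of this variable is at most $2w_J$. If $g=|i-i'|\ge1$, it is also at most $2\beta(g)w_J$ in case (β). In case (α) it is at most $4\alpha(g)Fw_J$, by (9) and (T1). By (8), it is at most $4e\,\kappa(|i-i'|)\,w_J$ in all cases. Since $\sum_{g\ge0}\kappa(g)\le C\Lambda$,
$$\sum_b\|\mathbb E_{b-1}D_b\|_q\le Ch\Lambda R^{m-2}\le C(h/n)R^m.$$
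This proves (14).

### 3.4 The maximum

Increasing $q$ by a factor depending only on $m$, we may assume that $q$ is even and $q\ge8m$.

Let $h_0$ be the largest power of 2 not exceeding $\max\{1,n\nu^{-m/2}\}$. Then $n/h_0\le2\nu^{m/2}$. Rounding $k$ down to a multiple of $h_0$ changes $V_k$ by at most
$$m(h_0-1)n^{m-1}\le m(n\Lambda)^{m/2}\le mR^m.$$
So it suffices to take the maximum over multiples of $h_0$.

If $q\ge\ell$, then $\nu^{1/q}\le e$, and (14) gives $\|V_k\|_q\le CR^m$ for every $k$. Taking the maximum costs a factor $(2\nu^{m/2})^{1/q}\le C$.

If $q<\ell$, write $V_k$ as a sum of increments $V_{(b+1)h}-V_{bh}$, with at most one increment for each dyadic length $h\in[h_0,n]$. There are at most $C\ell$ such lengths, and at most $n/h$ increments of length $h$. Each increment satisfies (14). Hence the $L^q$ norm of the maximum is at most
$$CR^{m-1}\sum_h(n/h)^{1/q}\Big(\sqrt{h/n}\,R+q\nu^{1/q}L\Big)\le CR^{m-1}\big(R+\Lambda\ell^3\nu^{1/4}\big).$$
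Finally, $\Lambda\ell^3\nu^{1/4}\le C\Lambda\sqrt\nu\le CR$.

In both cases the maximum has $L^q$ norm at most $CR^m$. Since $L\le C\Lambda\ell$, this completes the induction. ∎

## 4. Proofs of Theorem 3 and the corollaries

**Proof of Theorem 3.** Assume $B=1$ and put $\ell=\log(en)$.

*The range $u\ge\ell$.* Apply Lemma 8 with $m=1$, $X_i=Y_i$, $f_i(y)=y\mathbf 1_{\{i\le k\}}$ and $F=\Lambda=1$. The weighted block sums are independent, centered and bounded by $L\le C\ell$. Their variances sum to at most $nv^2$. By (T2),
$$\|S_k\|_q\le C(v\sqrt{nq}+q\ell)$$
for all $k\le n$ and all even $q\ge4$. Choose such a $q$ in $[4u,4u+2]$. Markov's inequality and a union bound over $k$ give the result, because $ne^{-4u}\le e^{-u}$.

*The range $1\le u\le\ell$.* Here classical blocking suffices. Split $[n]$ into consecutive blocks of length $L'\le C\ell$, the last possibly shorter, where $\alpha(L')\le(en)^{-4}/32$. Let $Z_1,Z_2,\dots$ be the sums over the blocks of one parity, with their natural filtration. By (T1), the variable
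$$\sum_b\Big(|\mathbb E_{b-1}Z_b|+|\mathbb E_{b-1}Z_b^2-\mathbb EZ_b^2|\Big)$$
has mean at most $8n^3\alpha(L')\le e^{-u}/4$. So it is at most 1 outside an event of probability at most $e^{-u}/4$.

Apply (T3) to $Z_b-\mathbb E_{b-1}Z_b$, with $y=nv^2+1$ and $z=2L'$. Outside an event of total probability at most $e^{-u}/2$, all partial sums of the $Z_b$ have modulus at most $C(v\sqrt{nu}+u\ell)$. Add the two parities. An incomplete block contributes at most $L'$.

For the last statement, take $u=cx^2/(nv^2+x\ell)$ with $c$ small. The bound is trivial if $u<1$. ∎

**Proof of Corollary 4.** We use the reduction to sums from [5] and [1]. Put $S_k^{(j)}=\sum_{i\le k}(e_j(X_i)-Pe_j)$. Then
$$V_k(f_p)=\sum f_{j_1\dots j_m}\prod_{r\le p}S_k^{(j_r)}\prod_{r>p}Pe_{j_r}.$$
By (T1), each of these sums has $v\le C_\delta\mu_{2+\delta}$. Integrating the tail bound in Theorem 3 gives
$$\Big\|\max_{k\le n}|S_k^{(j)}|\Big\|_{pq}\le C_\delta\big(\mu_{2+\delta}\sqrt{nq}+Bq\log(en)\big).$$
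Minkowski's and Hölder's inequalities finish the proof. ∎

**Proof of Corollary 2.** Inequality (5) follows from (4) by Markov's inequality. Take $q=cny^2/(1+y\log(en))$, with $y=(x/N)^{1/p}$ and $c$ small. If this $q$ is below 1, then (5) is trivial. It remains to prove (4).

If $|f|\le M$, then $f_p/(2^pM)$ is canonical and bounded by 1. Theorem 1 gives (a).

Suppose also that $f$ has an expansion of mass $F$. Center and halve the first $p$ factors, and integrate the others. This gives an expansion of $f_p/(2^pM)$ of mass $F/M$. By Theorem 1,
$$\text{(4) holds with }N=M\big(1+\log_+(F/M)\big)^m.\tag{16}$$
This gives (b).

For (c), first let $g$ be real and continuous, with $g,\hat g\in L^1(\mathbb R^D)$. Fourier inversion gives
$$g\Big(\sum_r\psi_r(x_r)\Big)=\int\cos\Big(\arg\hat g(u)+2\pi\sum_ru\cdot\psi_r(x_r)\Big)\,|\hat g(u)|\,du.$$
By the addition formulas, this is an expansion of mass $2^{m-1}\|\hat g\|_1$.

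Let $f^{(j)}$ be the convolution of $f_0$ with the centered Gaussian density of covariance $\varepsilon_j^2I$, where $\varepsilon_j=D^{-1/2}(2^{-j}M/\Gamma)^{1/s}$. Then
$$\|f^{(j)}-f_0\|_\infty\le2^{-j}M,\qquad\|\widehat{f^{(j)}}\|_1\le\|f_0\|_1\,\varepsilon_j^{-D}.$$
So $f_0=f^{(0)}+\sum_{j\ge1}(f^{(j)}-f^{(j-1)})$ uniformly. The $j$-th term defines a kernel bounded by $3\cdot2^{-j}M$, with an expansion of mass $2^m\|f_0\|_1\varepsilon_j^{-D}$. Its constant in (16) is at most $C2^{-j}(1+j)^mN$, with $N$ as in (c). Since $f\mapsto f_p$ is linear, summing over $j$ proves (c). ∎

**Proof of Corollary 6.** We use the classical result for sums [13, Chapter 4 and Lemma 2.3]. For a bounded, centered, stationary, geometrically α-mixing sequence with asymptotic variance $\sigma^2>0$, the variable $S_n/(\sigma\sqrt n)$ is asymptotically standard normal, and
$$\mathbb P(S_n\ge x\sigma\sqrt n)/(1-\Phi(x))\to1$$
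uniformly for $0\le x\le o(n^{1/6})$.

We may assume $x_n\ge\log n$. By the Hoeffding decomposition,
$$\frac{\sqrt n\,(n^{-m}V_n(f)-\theta)}{m\sigma}=\frac{V_n(f_1)}{\sigma\sqrt n}+\zeta_n,\qquad\zeta_n=\frac{\sqrt n}{m\sigma}\sum_{p\ge2}\binom mpn^{-p}V_n(f_p).$$
Apply (4) with $q=x_n^2$. For some $\epsilon_n=O(x_n^2/\sqrt n)$, this gives
$$\mathbb P(|\zeta_n|>\epsilon_n)\le me^{-x_n^2}=o(1-\Phi(x_n)).$$
Since $x_n\epsilon_n\to0$, we have $(1-\Phi(x\pm\epsilon_n))/(1-\Phi(x))\to1$ uniformly on $[0,x_n]$. The result for sums finishes the proof. ∎

## 5. Lower bounds

### 5.1 Proof of Theorem 5

We perturb the uniform measure by signed measures that favour long runs. Each perturbation of length $t$ disappears when one of its cells, of length about $t/\log t$, is unobserved. The main point is that the perturbed measure remains positive.

**Step 1: parameters.** Let $\tau$ be a sufficiently large integer, and put
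$$a=\log(2\tau),\qquad\lambda_t=\log(t+\tau),\qquad\phi(t)=at/\lambda_t\quad(t\ge0).$$
Differentiation shows that $\phi$ is increasing and concave when $\tau\ge e^2$. Also $\phi(t)\ge t$ for $t\le\tau$.

For each integer $t\ge\tau$, split $[t]$ into $r_t=\lfloor\lambda_t/4\rfloor$ consecutive *cells* whose lengths differ by at most 1. For large $\tau$, we have $r_t\ge5$ and $10^{r_t}\le2t$, and all cell lengths lie in $[3t/\lambda_t,\,5t/\lambda_t]$.

We need the following estimate. If $1\le h\le r_t$, and $t_1,\dots,t_{h+1}\ge0$ have sum at most $t(1-3h/\lambda_t)$, then
$$\sum_j\phi(t_j)\le\phi(t)-\phi(t)/\lambda_t.\tag{17}$$
To prove it, put $z=\log(2h+2)/\lambda_t$ and $y=t(1-z-1/\lambda_t)$. Since $\log(2h+2)+1\le3h$, we have $\sum_jt_j\le y$. For large $\tau$, we have $y\ge t/2$, and so $\log(y/(h+1)+\tau)\ge\lambda_t(1-z)$. By monotonicity and concavity,
$$\sum_j\phi(t_j)\le(h+1)\,\phi\Big(\frac y{h+1}\Big)\le\phi(t)\,\frac{1-z-1/\lambda_t}{1-z}\le\phi(t)\Big(1-\frac1{\lambda_t}\Big).$$

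**Step 2: construction.** We define signed measures $\eta_t$ on $\{\pm1\}^t$ and $Q_n$ on $\{\pm1\}^n$ recursively. Let $Q_0=1$, and let $\eta_1$ be the uniform law on $\{\pm1\}$. Write $\mathbf 1$ for the all-plus word of any length, and put
$$\eta_t=2^{r_t}e^{-\phi(t)}\bigotimes_{\text{cells }I\text{ of }[t]}\big(\delta_{\mathbf 1}-Q_{|I|}\big)\qquad(t\ge\tau),$$
$$Q_n=\sum_{t_1+\dots+t_k=n}\eta_{t_1}\otimes\dots\otimes\eta_{t_k}.$$
The sum is over all compositions of $n$ whose parts equal 1 or are at least $\tau$. Cells of $[t]$ are shorter than $t$, so the recursion is well defined.

By induction, each $Q_n$ has total mass 1, and the following holds.

> **Cancellation.** For $t\ge\tau$, summing $\eta_t$ over all coordinates of any one cell gives zero.

Since $r_t\ge5$, every marginal of $Q_n$ on at most four coordinates is uniform.

Sort the compositions by the part, if any, that contains both $k$ and $k+1$. For $0<k<n$ this gives
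$$Q_n=Q_k\otimes Q_{n-k}+\sum_{t\ge\tau}\ \sum_{0\le i<k<i+t\le n}Q_i\otimes\eta_t\otimes Q_{n-i-t}.\tag{18}$$
For each $t$, the inner sum has fewer than $t$ terms.

**Step 3: positivity.** We prove by induction on $n$ that
$$Q_n\ge0,\qquad Q_n\ge\tfrac12\,Q_k\otimes Q_{n-k}\quad(0\le k\le n),\qquad Q_n(\mathbf 1)\ge e^{-\phi(n)}.\tag{19}$$
For $n<\tau$, the measure $Q_n$ is uniform and (19) is clear. Let $n\ge\tau$.

For $1\le k<n$, $Q_k$ is a probability measure with uniform one-site marginals, so $Q_k(\mathbf 1)\le1/2$. Hence $\eta_t(\mathbf 1)\ge e^{-\phi(t)}$ for $\tau\le t\le n$. All terms of $Q_n(\mathbf 1)$ are thus nonnegative, and one of them is $\eta_n(\mathbf 1)$. This proves the third claim.

Fix a word $x\in\{\pm1\}^n$, and put
$$\Pi=\max_{0<k<n}(Q_k\otimes Q_{n-k})(x)\ge0.$$
For every composition of $n$ into $p\ge2$ positive parts,
$$(Q_{n_1}\otimes\dots\otimes Q_{n_p})(x)\le2^{p-2}\,\Pi.\tag{20}$$
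This follows by merging the last $p-1$ parts with the induction hypothesis.

Use (18) with a maximizing $k$, and expand the product defining $\eta_t$. In each resulting term, call a cell a *hole* if it carries $Q_{|I|}$ rather than $\delta_{\mathbf 1}$. The term with no holes is nonnegative.

In a term with $h\ge1$ holes, the other cells form at most $h+1$ runs. Their lengths $t_j$ have sum at most $t(1-3h/\lambda_t)$. On each run, $\delta_{\mathbf 1}\le e^{\phi(t_j)}Q_{t_j}$ by induction. The holes, the runs and the two outer intervals partition $[n]$ into between 2 and $2h+3$ nonempty intervals. By (17) and (20), the value of this term at $x$ has modulus at most
$$2^{r_t}\,e^{-\phi(t)/\lambda_t}\,2^{2h+1}\,\Pi.$$
The sum over all nonempty sets of holes is at most $2\cdot10^{r_t}e^{-\phi(t)/\lambda_t}\,\Pi$. Summing over $i$ and $t$ gives, for large $\tau$,
$$Q_n(x)\ge\Pi\Big(1-\sum_{t\ge\tau}4t^2e^{-t/\log^2(2t)}\Big)\ge\frac\Pi2.$$
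This proves (19).

**Step 4: mixing.** Consider the marginal of $Q_n$ on $[1,j]\cup[j+g,n]$, and use (18) with $k=j+\lfloor g/2\rfloor$.

If $5t/\lambda_t\le\lfloor g/2\rfloor$, the cell containing $k$ is entirely unobserved, so the term vanishes by cancellation. All other terms have $t/\lambda_t\ge g/15$, that is, $\phi(t)\ge ag/15$.

The total variation norm of $\eta_t$ is at most $4^{r_t}e^{-\phi(t)}\le2te^{-\phi(t)}$. Hence the marginal differs in norm from a product of two probability measures by at most
$$e^{-ag/30}\sum_{t\ge\tau}2t^2e^{-\phi(t)/2}\le\tfrac13e^{-ag/30},$$
for large $\tau$. By the triangle inequality, it differs from the product of its own two marginals by at most $e^{-ag/30}$. For large $\tau$, this is at most $\gamma_1e^{-\gamma_2g}$ for all $g\ge1$. We now fix $\tau$.

**Step 5: a stationary sequence.** Take the marginal of $Q_{n'}$ on a window of length $n$. By cancellation, a composition contributes only if every cell of every part $t\ge\tau$ meets the window. Since $r_t\ge3$, one of these cells then lies inside the window, so $3t/\lambda_t\le n$. This bounds $t$ in terms of $n$.

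Thus, once the window is far enough from both ends, its marginal depends neither on its position nor on $n'$. These marginals are consistent and define a stationary sequence $(X_i)_{i\in\mathbb Z}$. It inherits 4-wise independence. It also inherits the mixing bound, by approximation with cylinder sets.

By (19), the law of $(X_1,\dots,X_n)$ dominates $Q_n/4$. This proves (6).

**Step 6: moments.** Put $S_n=X_1+\dots+X_n$.

Suppose first that $q\log(en)\ge\sqrt{nq}$. Let $k=\min\{n,\lceil q\log(en)\rceil\}$. Then $k\ge\sqrt n$, so $\lambda_k\ge\frac13\log(en)$ and $\phi(k)\le6aq$. The law of $(X_1,\dots,X_n)$ dominates $\frac18e^{-\phi(k)}\,\delta_{\mathbf 1}\otimes Q_{n-k}$. The coordinates are centered under $Q_{n-k}$, so Jensen's inequality gives
$$\mathbb E|S_n|^q\ge\tfrac18e^{-6aq}k^q.$$
This proves (7) in the first case.

Otherwise $q<n$. Split $[n]$ into $k=\lfloor q\rfloor$ intervals of lengths $n_j\ge n/(2k)$. Under $Q_{n_j}$, the sum $S$ of the coordinates satisfies $\mathbb ES=0$, $\mathbb ES^2=n_j$ and $\mathbb ES^4\le3n_j^2$. Hölder's inequality gives $\mathbb ES_+\ge\sqrt{n_j/12}$. The Paley–Zygmund inequality then gives $Q_{n_j}(S\ge\sqrt{n_j}/7)\ge1/48$. By (19),
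$$\mathbb P\big(S_n\ge\sqrt{nk}/10\big)\ge\tfrac14\,96^{-k}.$$
Hence $\|S_n\|_q\ge c\sqrt{nq}$, which completes the proof of (7). ∎

### 5.2 The dependence on the expansion is necessary

**Proposition 9.** For any $\gamma_1,\gamma_2>0$ and integers $K\ge1$ and $n\ge2K$, there are a stationary sequence and a canonical array of order two, bounded by 1, that satisfy (α) with $\Lambda\le CK$ and have $V_n(f)\ge nK/2$ almost surely.

*Proof.* Let $d\ge2$ be a power of 2, and let $\mathsf H$ be a Hadamard matrix of order $d/2$. The sign matrix
$$\mathsf A=\begin{pmatrix}\mathsf H&-\mathsf H\\-\mathsf H&\mathsf H\end{pmatrix}$$
has zero row and column sums, and operator norm $\sqrt{2d}$.

For $i\in\mathbb Z$ and $k\in[K]$, take independent pairs $(U_{i,k},U'_{i,k})$ with law $(1+\mathsf A_{uu'})/d^2$ on $[d]^2$. Both coordinates are uniform, and $\mathsf A_{U_{i,k},U'_{i,k}}=1$ almost surely. A function of the first coordinate and a function of the second, each bounded by 1, have covariance at most $\sqrt{2/d}$ in modulus.

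Put $X_i=(U_{i,k},U'_{i-k,k})_{k\in[K]}$. A past and a future at distance $g$ share at most $K^2$ pairs, and none if $g>K$. Replacing the shared pairs by independent coordinates, one pair at a time, gives
$$\alpha(g)\le K^2\sqrt{2/d}\;\mathbf 1_{\{g\le K\}}.$$
So the required mixing bound holds for some $d$ with $\log d\le CK$.

Write $x=(x_k,x_k')_{k\in[K]}$. Set $f_{i,i+k}(x,y)=\mathsf A_{x_k,y'_k}$ for $k\in[K]$, and set all other entries to zero. This array is canonical. Since $\mathsf A_{x_k,y'_k}=\sum_u\mathbf 1_{\{x_k=u\}}\mathsf A_{u,y'_k}$, it has an expansion of mass $Kd$, indexed by the pairs $(k,u)$. Finally, $V_n(f)=\sum_{k\le K}(n-k)\ge nK/2$ almost surely. ∎
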